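\documentclass[a4paper,twoside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,algo2e,linesnumbered]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\proj}{\operatorname{Proj}}

\title{Newton's method for Pontryagin's principle in the control of semilinear elliptic PDEs: Superlinear convergence without a Tikhonov term}
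\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study control problems for semilinear elliptic equations in which the control takes values in an arbitrary compact set and enters the equation and the cost nonlinearly. The pointwise control law may then be discontinuous, so the theory of semismooth Newton methods does not apply. We prove that Newton's method still converges superlinearly if the derivative of this law is replaced by a difference quotient whose step is much larger than the current error. We assume quadratic growth, which we characterize by a no-gap second order condition, and a regularity condition that follows from strict complementarity in the Tikhonov case. Bang-bang, integer-valued and $L^0$-penalized controls are covered. The method is globalized. For bilinear control, we obtain a convergence radius and a contraction rate that are uniform as the Tikhonov parameter tends to zero.
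\end{abstract}

\begin{quote}
\textbf{Keywords:} optimal control, Pontryagin's principle, bilinear control, bang-bang control, Newton's method, second order conditions
\end{quote}
\begin{quote}
\textbf{AMS Subject classification:} 35J61, 49K20, 49K30, 49M15
\end{quote}

\section{Introduction}\label{S1}
This paper is concerned with Newton's method for the problem
\[
\mathrm{(P)}\qquad\min_{u\in\cU}J(u):=\int_\Omega\ell(x,y_u(x),u(x))\dx,
\]
where $y_u$ solves
\begin{equation}\label{E1.1}
Ay+f(x,y,u)=0\ \text{ in }\Omega,\qquad\partial_{n_A}y=g\ \text{ on }\Gamma .
\end{equation}
The set $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain with boundary $\Gamma$, and $\cU$ consists of all measurable maps from $\Omega$ to a compact metric space $U$. We assume neither convexity nor differentiability with respect to $u$. Our model is the bilinear problem
\[
(\mathrm P_\nu)\qquad U=[\alpha,\beta],\quad f=a(x,y)+uy,\quad\ell=L(x,y)+c_0u+\frac\nu2u^2,\quad\nu\ge0 .
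\]

For $\nu>0$ and $c_0=0$, Casas, Chrysafinos and Mateos \cite{CCM} proved local superlinear convergence of a semismooth Newton method for $(\mathrm P_\nu)$, assuming a no-gap second order condition and strict complementarity. See \cite{HIK,Ulbrich} for the underlying theory and \cite{Casas24,CM25} for related results. This analysis rests on the formula $u=\proj_{[\alpha,\beta]}(y\varphi/\nu)$, which makes the control a Lipschitz function of the state $y$ and the adjoint state $\varphi$. Its constants degenerate as $\nu\to0$. For $\nu=0$, for discrete control sets, and for nonconvex control costs such as those in \cite{IK,CW}, the control law has jumps.

The closest result for a discontinuous law is due to D.~and G.~Wachsmuth \cite{WW25}. They prove local superlinear convergence of Newton's method for bang-bang problems whose switching function is of class $C^1$ with nonvanishing gradient on its zero set. The globalization they suggest is heuristic. A globalization with a proved transition to fast convergence is given in \cite{W25} for strongly convex problems.

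We give one convergence theory for continuous and discontinuous control laws, with merely bounded coefficients in $A$. Strict complementarity is replaced by a condition that we call \emph{regularity} (Definition \ref{D3.2}). It only concerns the effect of adding two \emph{constants} to the optimal state and adjoint state. The main results are the following.
\begin{enumerate}
\item At a regular solution of Pontryagin's principle, quadratic growth is equivalent to the positivity of an explicit quadratic form (Theorem \ref{T3.5}).
\item Under these two conditions, a Newton method converges locally superlinearly (Theorem \ref{T4.3}). Each step needs the state and adjoint state of one control, three pointwise maximizations, and one linear elliptic system with bounded coefficients.
\item From any initial control, a safeguarded version drives the defect in Pontryagin's principle to zero. If it accumulates at a solution as in item 2, then it eventually takes only Newton steps (Theorem \ref{T4.4}).
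\item Near a nondegenerate bang-bang solution of $(\mathrm P_0)$, a small change in the semismooth Newton matrix gives a convergence radius and a contraction rate that are independent of $\nu\in[0,\nu_0]$ (Theorem \ref{T5.5}).
\end{enumerate}
For finite bounds, the hypotheses of \cite{CCM} imply those of item 2. We also verify regularity for bang-bang, discrete-valued and $L^0$-penalized controls. This includes bilinear bang-bang problems in which the nodal sets of $y$ and $\varphi$ cross. At a transversal crossing, both the gradient condition of \cite{WW25} and the measure condition of \cite{CWW} fail. To our knowledge, items 1--3 are new in this generality, and item 4 is new.

Several ideas come from earlier work. Combining a smoothed Jacobian with the exact residual is the principle of Jacobian smoothing \cite{CQS,KP}. There the equation is Lipschitz and the smoothing parameter is at most proportional to the residual, whereas here it is much larger. Newton's method for smoothed Hamiltonians is used in \cite{CSS}. No-gap conditions with a term on the switching surface are known for bang-bang controls and non-uniformly convex integrands \cite{ChW,WW22}, and for ordinary differential equations \cite{OM}. Strong minima of elliptic problems are studied in \cite{BBS}. The passage from a second order expansion of a convex function to the differentiability of its subgradients is classical \cite{Rock}. Our safeguard combines needle variations \cite{MP} with a watchdog test \cite{CPLP}.

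Section \ref{S2} treats the state and adjoint equations, and Section \ref{S3} the optimality conditions. The algorithms are analyzed in Section \ref{S4} and applied in Section \ref{S5}. The example of Section \ref{S6} shows that regularity cannot be omitted.

\section{Analysis of the state equation}\label{S2}
The following hypotheses hold throughout.

\begin{assumption}\label{A2.1}
We have $Ay=-\sum_{i,j}\partial_{x_j}(a_{ij}\partial_{x_i}y)$ with uniformly elliptic coefficients $a_{ij}\in L^\infty(\Omega)$, and $g\in L^{\bar p}(\Gamma)$ for some $\bar p>d-1$.
\end{assumption}

\begin{assumption}\label{A2.2}
The functions $f,\ell:\Omega\times\R\times U\to\R$ are measurable in $x$ and twice differentiable in $y$. They and these derivatives are continuous in $(y,u)$. For some $u_*\in U$, $p>d/2$ and $\lambda_0>0$:
\begin{itemize}
\item $f(\cdot,0,u_*),\,\ell_y(\cdot,0,u_*)\in L^p(\Omega)$, $\ell(\cdot,0,u_*)\in L^1(\Omega)$, and $f_y\ge\lambda_0$;
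\item $f_y$, $f_{yy}$, $\ell_{yy}$ and the differences $F(x,y,u)-F(x,y,u_*)$, $F\in\{f,\ell,\ell_y\}$, are bounded on $\Omega\times[-R,R]\times U$ for every $R>0$.
\end{itemize}
\end{assumption}

For $(\mathrm P_\nu)$ with finite bounds, these follow from the standing assumptions of \cite{CCM}. We regard $A$ and $A^*$ as operators from $H^1(\Omega)$ to its dual, and $g$ as an element of this dual. For $\xi=(y,\varphi)$ we put
\[
H(x,\xi,u)=\varphi f(x,y,u)-\ell(x,y,u),\qquad\bA\xi=(A^*\varphi,Ay).
\]
The symbols $\nabla H$ and $D^2H$ refer to the variable $\xi\in\R^2$, and we usually omit $x$. The adjoint and state equations together read
\begin{equation}\label{E2.1}
\bA\xi+\nabla H(\xi,u)=(0,g).
\end{equation}
We write $e_1,e_2$ for the canonical basis of $\R^2$ and $\|\cdot\|_\infty$ for the supremum of the Euclidean norm. The set $\cU$ carries the topology of convergence in measure, and local minimizers refer to it.

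Fix $q>d$ so close to $d$ that $L^p(\Omega)$, $L^2(\Omega)$ and $L^{\bar p}(\Gamma)$ embed into
\[
W=W^{1,q'}(\Omega)^*,\qquad q'=q/(q-1).
\]
By \cite[Section 3]{Nittka}, there is $\kappa\in(0,\frac12)$ such that $(A+1)^{-1}$ and $(A^*+1)^{-1}$ map $W$ continuously into $H^1(\Omega)\cap C^{0,2\kappa}(\bar\Omega)$. The same holds for $(A+b)^{-1}$ and $(A^*+b)^{-1}$, uniformly for $\lambda_0\le b\le R$: use the energy estimate and move $(b-1)z$ to the right hand side. We set
\[
Y=[H^1(\Omega)\cap C^{0,2\kappa}(\bar\Omega)]^2,\qquad X=C^{0,\kappa}(\bar\Omega)^2 .
\]
The embeddings $Y\subset X\subset C(\bar\Omega)^2$ are compact.

\begin{theorem}\label{T2.3}
For every $u\in\cU$, system \eqref{E2.1} has a unique solution $\xi_u=(y_u,\varphi_u)\in Y$, and $\sup_u\|\xi_u\|_Y<\infty$. Given $u,w\in\cU$, put
\[
\zeta=(z,\eta)=\xi_u-\xi_w,\qquad v=(v_1,v_2)=\nabla H(\xi_w,u)-\nabla H(\xi_w,w).
\]
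Then
\begin{gather}
\bA\zeta+B\zeta+v=0,\qquad\|\zeta\|_Y\le C\|v\|_W,\qquad\|z\|_{H^1}\le C\|v_2\|_{(H^1)^*},\label{E2.2}\\
J(u)-J(w)=\int_\Omega\Big[H(\xi_w,w)-H(\xi_w,u)-v_1z-\frac12\tilde Bz^2\Big]\dx,\label{E2.3}
\end{gather}
with the uniformly bounded coefficients
\[
B=\int_0^1D^2H(\xi_w+s\zeta,u)\ds,\qquad\tilde B=2\int_0^1(1-s)H_{yy}(y_w+sz,\varphi_w,u)\ds .
\]
The map $u\mapsto\xi_u$ is continuous from $\cU$ to $Y$.
\end{theorem}
\begin{proof}
Existence and uniqueness of $y_u$, and a uniform bound in $H^1(\Omega)\cap L^\infty(\Omega)$, are standard for monotone equations; see \cite{Casas93} and \cite[Section 2]{CCM}. The linear estimate above then gives the H\"older bound for $y_u$ and the assertions on $\varphi_u$.

Subtracting the two systems gives the equation in \eqref{E2.2}. Since $B_{22}=0$ and $B_{12}=B_{21}\ge\lambda_0$, we can estimate first $z$ and then $\eta$. Testing the difference of the state equations with $\varphi_w$, and the adjoint equation of $w$ with $z$, we get
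\[
J(u)-J(w)=\int_\Omega\big[H(\xi_w,w)-H(y_u,\varphi_w,u)+H_y(\xi_w,w)z\big]\dx .
\]
Taylor's formula yields \eqref{E2.3}. Finally, if $u\to w$ in measure, then $v\to0$ in $L^2(\Omega)^2$ by dominated convergence.
\end{proof}

Difference quotients of a discontinuous control law concentrate on the switching set, so we need a notion of convergence to measures. For a bounded measurable function $v$ with scalar, vector or matrix values, let
\[
[v]=\big\|\,|v|\,\big\|_W .
\]
Taking absolute values preserves the norm of $W^{1,q'}(\Omega)$. Hence $[v]$ is monotone in $|v|$, and $\|v\|_{L^1}+\|v\|_W\le C[v]$. We write
\[
v_k\dto V
\]
if $\sup_k[v_k]<\infty$ and $v_k\dx$ converges weakly$^*$ to the measure $V$ on $\bar\Omega$. We shall use three elementary facts.
\begin{itemize}
\item If $v_k\dto V$, then $V\in W$ and $v_k\rightharpoonup V$ in $W$, by the density of $C^1(\bar\Omega)$.
\item If $v_k\dto V$ and $\phi_k\to\phi\in C(\bar\Omega)$ uniformly, then $\phi_kv_k\dto\phi V$.
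\item If $\{v_k\}$ is bounded in $L^\infty$ and $v_k\to v$ in measure, then $v_k\dto v$.
\end{itemize}
Limits as $t\downarrow0$ are understood along every sequence.

\section{Analysis of the optimal control problem}\label{S3}
A control $u$ is a \emph{maximizer for} $\xi\in C(\bar\Omega)^2$ if $u(x)$ maximizes $H(x,\xi(x),\cdot)$ over $U$ for a.a.\ $x$. Maximizers exist by the measurable maximum theorem. The defect in Pontryagin's principle is
\[
\gamma(u)=\int_\Omega\Big[\max_{w\in U}H(\xi_u,w)-H(\xi_u,u)\Big]\dx ,
\]
and $u$ is an \emph{extremal} if $\gamma(u)=0$. For $s\in(0,1]$, choose a set of measure $s|\Omega|$ on which this integrand takes its largest values. Let $u^{(s)}$ equal a maximizer for $\xi_u$ on this set, and equal $u$ elsewhere.

\begin{lemma}\label{L3.1}
We have $J(u^{(s)})\le J(u)-s\gamma(u)+Cs^{3/2}$ with $C$ independent of $u$ and $s$. In particular, local minimizers are extremals.
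\end{lemma}
\begin{proof}
Apply Theorem \ref{T2.3} to $u^{(s)}$ and $u$. The function $v$ is bounded and vanishes outside the chosen set, so $\|v\|_{(H^1)^*}\le C\|v\|_{L^{4/3}}\le Cs^{3/4}$. Now use \eqref{E2.2} and \eqref{E2.3}.
\end{proof}

Let $\bar u$ be an extremal and $\bar\xi=(\bar y,\bar\varphi)=\xi_{\bar u}$. A bar on a function denotes evaluation at $(\bar\xi,\bar u)$. For $\zeta\in\R^2$ define
\[
\Delta(x,\zeta)=\max_{w\in U}H(x,\bar\xi(x)+\zeta,w)-H(x,\bar\xi(x)+\zeta,\bar u(x))\ge0 .
\]

\begin{definition}\label{D3.2}
The extremal $\bar u$ is \emph{regular} if $\bar u(x)$ is the only maximizer of $H(x,\bar\xi(x),\cdot)$ for a.a.\ $x$, and there is a symmetric $2\times2$ matrix $\mu$ of measures on $\bar\Omega$ such that
\begin{equation}\label{E3.1}
t^{-2}\Delta(\cdot,t\zeta)\dto\tfrac12\zeta^\top\mu\,\zeta\quad\text{as }t\downarrow0,\qquad\text{for every constant }\zeta\in\R^2 .
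\end{equation}
\end{definition}

The matrix $\mu$ is then positive semidefinite, and $\zeta\mapsto\mu\zeta$ is bounded from $C(\bar\Omega)^2$ to $W^2$. We write
\[
(\zeta,\phi)_\mu=\int_{\bar\Omega}\zeta^\top\mathrm d\mu\,\phi,\qquad\|\zeta\|_\mu^2=(\zeta,\zeta)_\mu,\qquad\cM=D^2\bar H+\mu .
\]
As a maximum of functions with bounded Hessians, $\Delta$ is semiconvex in $\zeta$ on bounded sets. This allows us to pass from constant to variable directions.

\begin{lemma}\label{L3.3}
Let $D:\Omega\times[-1,1]^n\to[0,\infty)$ be bounded and measurable in $x$, and let $D(x,\zeta)+\Lambda|\zeta|^2$ be convex in $\zeta$ for some $\Lambda\ge0$. Assume that $t^{-2}D(\cdot,t\zeta)\dto\frac12\zeta^\top\mu\zeta$ for every $\zeta\in\R^n$. For $0<t\le1$ put
\[
m_t=1+t^{-2}\sum_{e\in\{-1,1\}^n}D(\cdot,te).
\]
Then $\sup_t[m_t]<\infty$, and $D(x,\zeta)\le Ct^2m_t(x)$ for $\zeta\in[-t,t]^n$. If $t_k\downarrow0$ and $\zeta_k\to\zeta$ in $C(\bar\Omega)^n$, then $t_k^{-2}D(\cdot,t_k\zeta_k)\dto\frac12\zeta^\top\mu\zeta$.
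\end{lemma}
\begin{proof}
The bound on $[m_t]$ follows from the hypothesis for small $t$, and from the boundedness of $D$ otherwise. The bound on $D$ holds because a convex function on a cube attains its maximum at a vertex.

Let $R>\sup_k\|\zeta_k\|_\infty$. A convex function with values in $[0,N]$ on $[-2R,2R]^n$ is $N/R$-Lipschitz on $[-R,R]^n$. Hence, for small $t$, the function $t^{-2}D(x,t\,\cdot)$ has Lipschitz constant $Cm_{2Rt}(x)$ on $[-R,R]^n$. Given $\delta>0$, choose a finite continuous partition of unity $\{\phi_i\}$ and vectors $\zeta^i\in[-R,R]^n$ with $|\zeta-\zeta^i|\le\delta$ on the support of $\phi_i$. For $\phi\in C(\bar\Omega)$ and large $k$,
\[
\Big|\int_\Omega\phi\,\frac{D(x,t_k\zeta_k)}{t_k^2}\dx-\sum_i\int_\Omega\phi\phi_i\frac{D(x,t_k\zeta^i)}{t_k^2}\dx\Big|\le C\delta\|m_{2Rt_k}\|_{L^1}\le C\delta .
\]
The sum converges, and its limit differs from $\frac12\int\phi\,\zeta^\top\mathrm d\mu\,\zeta$ by at most $C\delta$. Let $\delta\to0$.
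\end{proof}

In the rest of this section $\bar u$ is regular, $m_t$ is the function associated with $D=\Delta$, and $m_t=1$ for $t>1$. For $u\in\cU$ we set
\[
\varepsilon_u=\bar H-H(\bar\xi,u)\ge0,\qquad E(u)=\int_\Omega\varepsilon_u\dx,\qquad v_u=\nabla H(\bar\xi,u)-\nabla\bar H .
\]
Since $U$ is compact and the maximizer is unique, $E(u_k)\to0$ implies $u_k\to\bar u$ in measure. The next theorem says that the control law is differentiable at $\bar\xi$ in a weak sense.

\begin{theorem}\label{T3.4}
The following statements hold.
\begin{enumerate}
\item[(a)] For all $u\in\cU$ and $t>0$, we have $t|v_u|\le\varepsilon_u+Ct^2m_t$ a.e.
\item[(b)] If $u$ is a maximizer for $\xi$ and $\|\xi-\bar\xi\|_\infty\le t\le\frac12$, then $[v_u]\le Ct$ and $E(u)\le Ct^2$.
\item[(c)] Let $t_k\downarrow0$, let $\zeta_k\to\zeta$ in $C(\bar\Omega)^2$, and let $u_k$ be a maximizer for $\xi_k=\bar\xi+t_k\zeta_k$. Then $u_k\to\bar u$ in measure, and
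\[
\frac{v_{u_k}}{t_k}\dto\mu\zeta,\qquad\frac{\nabla H(\xi_k,u_k)-\nabla\bar H}{t_k}\dto\cM\zeta,\qquad\frac{E(u_k)}{t_k^2}\to\frac12\|\zeta\|_\mu^2 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\Delta_u(x,\zeta)=H(\bar\xi+\zeta,u)-H(\bar\xi+\zeta,\bar u)$. Then $\Delta_u\le\Delta$, with equality where $u(x)$ is a maximizer at $\bar\xi(x)+\zeta$. By Taylor's formula,
\begin{equation}\label{E3.2}
|\Delta_u(x,\zeta)+\varepsilon_u(x)-v_u(x)\cdot\zeta|\le h_u(x)|\zeta|^2\qquad\text{for }|\zeta|\le1,
\end{equation}
where $h_u(x)=\max_{|\zeta|\le1}|D^2\Delta_u(x,\zeta)|$. The functions $h_u$ are uniformly bounded, and $\|h_u\|_{L^1}\to0$ as $u\to\bar u$ in measure.

(a) For $t\le1$, take $\zeta=tv_u(x)/|v_u(x)|$ in \eqref{E3.2} and use Lemma \ref{L3.3}. For $t>1$, use that $v_u$ is uniformly bounded.

(b) At $\zeta=\xi(x)-\bar\xi(x)$ we have $\Delta_u=\Delta\ge0$, so $\varepsilon_u\le t|v_u|+Ct^2$. Combining this with (a) for $2t$, we obtain $|v_u|\le Ctm_{2t}$ and $\varepsilon_u\le Ct^2m_{2t}$.

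(c) By (b), $u_k\to\bar u$ in measure and $[v_{u_k}]\le Ct_k$. For $\phi\in C(\bar\Omega)^2$ and $s\in\R$, inequality \eqref{E3.2} gives
\[
\Delta(\cdot,t_k(\zeta_k+s\phi))-\Delta(\cdot,t_k\zeta_k)\ge st_k\,v_{u_k}\cdot\phi-Ct_k^2h_{u_k}.
\]
We integrate, divide by $t_k^2$ and apply Lemma \ref{L3.3}:
\[
\limsup_{k\to\infty}\ s\int_\Omega\frac{v_{u_k}}{t_k}\cdot\phi\dx\le s(\zeta,\phi)_\mu+\frac{s^2}2\|\phi\|_\mu^2 .
\]
Dividing by $|s|$ and letting $s\to0$ from both sides proves the first limit. The second quotient in (c) differs from the first by $\int_0^1D^2H(\bar\xi+st_k\zeta_k,u_k)\zeta_k\ds$. This term is bounded and tends to $D^2\bar H\zeta$ in measure. Finally, \eqref{E3.2} at $t_k\zeta_k$ shows that $E(u_k)/t_k^2\to\|\zeta\|_\mu^2-\frac12\|\zeta\|_\mu^2$.
\end{proof}

We turn to second order conditions. With $\hat q=2q/(q-2)$ we have $\|w^2\|_{W^{1,q'}}\le C\|w\|_{L^{\hat q}}\|w\|_{H^1}$. The embedding $H^1(\Omega)\subset L^{\hat q}(\Omega)$ is compact because $q>d$. Hence, for every $\delta>0$,
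\begin{equation}\label{E3.3}
\int_\Omega m_tw^2\dx\le\delta\|w\|_{H^1}^2+C_\delta\|w\|_{L^2}^2\qquad\forall w\in H^1(\Omega),\ \forall t>0 .
\end{equation}
In the same way, $\|\phi\|_\mu\le C\|\phi\|_{H^1}$ for $\phi\in C^1(\bar\Omega)^2$.

Let $Z$ be the Hilbert space obtained by completing $C(\bar\Omega)^2$, modulo null elements, with respect to $\|\cdot\|_\mu$. By density, $H^1(\Omega)^2$ maps continuously into $Z$. On continuous $H^1$ functions this is the natural map, since they can be approximated by smooth functions in both norms at once. For $\zeta\in Z$, let $z_\zeta\in H^1(\Omega)$ solve
\[
\langle Az+\bar f_yz,w\rangle+(\zeta,we_2)_\mu=0\qquad\forall w\in H^1(\Omega),
\]
and define the continuous quadratic form
\[
Q(\zeta)=\|\zeta\|_\mu^2-2(\zeta,z_\zeta e_1)_\mu-\int_\Omega\bar H_{yy}z_\zeta^2\dx .
\]
Our second order condition is
\begin{equation}\label{SSC}
Q(\zeta)>0\qquad\forall\zeta\in Z\setminus\{0\}.
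\end{equation}

\begin{theorem}\label{T3.5}
Let $\bar u$ be a regular extremal. If $\bar u$ is a local minimizer, then $Q\ge0$ on $Z$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{SSC} holds.
\item[(ii)] There is $\delta>0$ such that $J(u)\ge J(\bar u)+\delta\big(E(u)+\|y_u-\bar y\|_{H^1}^2\big)$ whenever $\|y_u-\bar y\|_\infty\le\delta$.
\item[(iii)] There is $\delta>0$ such that $J(u)\ge J(\bar u)+\delta\|y_u-\bar y\|_{L^2}^2$ in a neighborhood of $\bar u$ in $\cU$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1. Necessity.} Let $\zeta\in C(\bar\Omega)^2$ and let $u_t$ be a maximizer for $\bar\xi+t\zeta$. By \eqref{E2.2} and Theorem \ref{T3.4}, $(y_{u_t}-\bar y)/t\to z_\zeta$ uniformly and weakly in $H^1(\Omega)$. Then \eqref{E2.3} gives
\[
t^{-2}\big(J(u_t)-J(\bar u)\big)\to\tfrac12Q(\zeta).
\]
By density, local minimality implies $Q\ge0$ on $Z$, and (iii) implies $Q(\zeta)\ge2\delta\|z_\zeta\|_{L^2}^2$ on $Z$. Since $Q(\zeta)=\|\zeta\|_\mu^2$ when $z_\zeta=0$, (iii) implies (i). By Theorem \ref{T2.3}, (ii) implies (iii).

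\emph{Step 2. A bound for arbitrary controls.} We use Maz'ya's truncation argument \cite{Mazya}. For $w\in H^1(\Omega)$ and $i\in\mathbb Z$, let $w_i=\min\{(|w|-2^{i-1})_+,2^{i-1}\}$. Then $\sum_iw_i^2\le w^2$ and $\sum_i|\nabla w_i|^2=|\nabla w|^2$. On the set $\{2^i<|w|\le2^{i+1}\}$, Theorem \ref{T3.4}(a) with $t=2^i$ gives $|v_u||w|\le2\varepsilon_u+Cm_{2^i}w_i^2$. We integrate, apply \eqref{E3.3} to each $w_i$, and sum. Replacing $w$ by $sw$ and optimizing over $s>0$, we get for every $\delta>0$
\begin{equation}\label{E3.5}
\Big(\int_\Omega|v_u||w|\dx\Big)^2\le E(u)\big(\delta\|w\|_{H^1}^2+C_\delta\|w\|_{L^2}^2\big).
\end{equation}
In particular, $\|y_u-\bar y\|_{H^1}^2\le CE(u)$ by \eqref{E2.2}.

\emph{Step 3. Sufficiency.} Assume that (i) holds and (ii) fails. By Step 2, there are controls $u_k\ne\bar u$ with $y_{u_k}\to\bar y$ uniformly and $J(u_k)-J(\bar u)<E(u_k)/k$. Formula \eqref{E2.3} shows that $t_k:=E(u_k)^{1/2}\to0$, so $u_k\to\bar u$ in measure. Along a subsequence,
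\[
z_k:=\frac{y_{u_k}-\bar y}{t_k}\rightharpoonup z\ \text{ in }H^1(\Omega),\qquad\frac{v_{u_k}}{t_k}\rightharpoonup V\ \text{ in }[H^1(\Omega)^*]^2 .
\]
For $\phi\in C^1(\bar\Omega)^2$, we integrate $\Delta_{u_k}(\cdot,t_k\phi)\le\Delta(\cdot,t_k\phi)$ and use \eqref{E3.2} and Lemma \ref{L3.3}. This yields $V(\phi)\le1+\frac12\|\phi\|_\mu^2$. Therefore $V=(\zeta,\cdot)_\mu$ for some $\zeta\in Z$ with $\frac12\|\zeta\|_\mu^2\le1$.

Passing to the limit in \eqref{E2.2} gives $z=z_\zeta$. Inequality \eqref{E3.5} with $w=z_k-z$ shows that $t_k^{-1}\int_\Omega|v_{u_k}||z_k-z|\dx\to0$. Hence \eqref{E2.3} gives
\[
0\ge\lim_{k\to\infty}\frac{J(u_k)-J(\bar u)}{t_k^2}=\Big(1-\frac12\|\zeta\|_\mu^2\Big)+\frac12Q(\zeta).
\]
Both summands are nonnegative. Thus $Q(\zeta)=0$, so $\zeta=0$ and $0\ge1$, a contradiction.
\end{proof}

\begin{corollary}\label{C3.6}
If \eqref{SSC} holds, then $\zeta=0$ is the only solution in $Y$ of $\bA\zeta+\cM\zeta=0$.
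\end{corollary}
\begin{proof}
For $\zeta=(z,\eta)$ the system reads
\[
A^*\eta+\bar f_y\eta+\bar H_{yy}z+(\mu\zeta)_1=0,\qquad Az+\bar f_yz+(\mu\zeta)_2=0 .
\]
Thus $z=z_\zeta$. We test the equations with $z$ and $\eta$, respectively, and subtract. This gives $\int_\Omega\bar H_{yy}z^2\dx+(\zeta,ze_1)_\mu=(\zeta,\eta e_2)_\mu$, which means $Q(\zeta)=0$. Hence $\|\zeta\|_\mu=0$ and $\mu\zeta=0$. The system now gives $z=0$ and then $\eta=0$.
\end{proof}

\section{Convergence of the Newton method}\label{S4}
Theorem \ref{T3.4} provides a derivative $\cM$ only at the unknown point $\bar\xi$. However, a difference quotient taken at $\xi$ still approximates $\cM$ if its step is large compared with $\|\xi-\bar\xi\|_\infty$. This leads to Algorithm \ref{Alg1}. Ties between maximizers may be broken in any measurable way.

\begin{algorithm2e}[ht]
\caption{Newton method for (P).}\label{Alg1}
\DontPrintSemicolon
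Choose $\xi_0\in C(\bar\Omega)^2$.\;
\For{$j\ge0$}{
Choose a maximizer $u_j$ for $\xi_j$, and compute $\xi_{u_j}$ from \eqref{E2.1}.\;
Set $r_j=\|\xi_j-\xi_{u_j}\|_\infty$ and $\tau_j=\sqrt{r_j}$. If $r_j=0$, stop: $u_j$ is an extremal.\;
For $i=1,2$, choose a maximizer $u_j^i$ for $\xi_j+\tau_je_i$ and define the matrix function $M_j$ by
\[M_je_i=\tau_j^{-1}\big(\nabla H(\xi_j+\tau_je_i,u_j^i)-\nabla H(\xi_j,u_j)\big).\]\;
Find $\xi_{j+1}\in H^1(\Omega)^2$ solving the linear system
\[\bA\xi_{j+1}+\nabla H(\xi_j,u_j)+M_j(\xi_{j+1}-\xi_j)=(0,g).\]\;
}
\end{algorithm2e}

Each $M_j$ is bounded, so every solution of the linear system belongs to $Y$. Let $\Sigma(z,\eta)=(\eta,z)$ and $K=(\bA+\Sigma)^{-1}$. The operator $K$ is bounded from $W^2$ to $Y$, and hence compact from $W^2$ to $X$. In the next two lemmas, $\bar u$ is a regular extremal satisfying \eqref{SSC}.

\begin{lemma}\label{L4.1}
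Let $M_k\dto\cM$. For all large $k$ and every $R\in W^2$, the system $\bA\zeta+M_k\zeta=R$ has a unique solution. It satisfies $\|\zeta\|_X\le C\|KR\|_X$, where $C$ does not depend on the sequence.
\end{lemma}
\begin{proof}
The system is equivalent to $(I+K(M_k-\Sigma))\zeta=KR$ in $X$. The operator $I+K(\cM-\Sigma)$ is a compact perturbation of the identity. It is injective by Corollary \ref{C3.6}, and hence invertible. It remains to show that $K(M_k-\cM)\to0$ in $\mathcal L(X)$. If $\|\zeta_k\|_X\le1$, then every subsequence has a further subsequence converging uniformly to some $\zeta$. Along it, both $M_k\zeta_k$ and $\cM\zeta_k$ converge weakly to $\cM\zeta$ in $W^2$. Since $K$ is compact, $K(M_k-\cM)\zeta_k\to0$ in $X$.
\end{proof}

\begin{lemma}\label{L4.2}
There is $C$ such that
\[
C^{-1}\|\xi-\bar\xi\|_\infty\le\|\xi-\xi_u\|_\infty\le C\|\xi-\bar\xi\|_\infty
\]
whenever $\|\xi-\bar\xi\|_\infty$ is small enough and $u$ is a maximizer for $\xi$.
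\end{lemma}
\begin{proof}
Estimate \eqref{E2.2} and Theorem \ref{T3.4}(b) give $\|\xi_u-\bar\xi\|_Y\le C\|\xi-\bar\xi\|_\infty$, which proves the upper bound. If the lower bound fails, there are $\xi_k$ and maximizers $u_k$ with $0<t_k=\|\xi_k-\bar\xi\|_\infty\to0$ and $\|\xi_k-\xi_{u_k}\|_\infty=o(t_k)$. Along a subsequence, $(\xi_{u_k}-\bar\xi)/t_k$ converges to some $\zeta\in Y$, uniformly and weakly in $H^1$. Then $(\xi_k-\bar\xi)/t_k\to\zeta$ uniformly as well, so $\|\zeta\|_\infty=1$. Theorem \ref{T3.4}(c) and \eqref{E2.2} give $\bA\zeta+\cM\zeta=0$, contradicting Corollary \ref{C3.6}.
\end{proof}

\begin{theorem}\label{T4.3}
Let $\bar u$ be a regular extremal satisfying one of the equivalent conditions of Theorem \ref{T3.5}. There exist $\rho,C>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ and $\omega\le\frac12$ such that the following holds. If $\|\xi_0-\bar\xi\|_\infty\le\rho$, then Algorithm \ref{Alg1} is well defined and can stop only at $\bar\xi$. Its iterates satisfy $\|\xi_1-\bar\xi\|_X\le C\|\xi_0-\bar\xi\|_\infty$ and
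\begin{gather}
\|\xi_{j+1}-\bar\xi\|_X\le\omega\big(\|\xi_j-\bar\xi\|_X\big)\,\|\xi_j-\bar\xi\|_X\qquad(j\ge1),\label{E4.1}\\
E(u_j)+|J(u_j)-J(\bar u)|\le C\|\xi_j-\bar\xi\|_\infty^2\qquad(j\ge0).\label{E4.2}
\end{gather}
In particular, this applies to $\xi_0=\xi_w$ for every control $w$ close enough to $\bar u$ in measure.
\end{theorem}
\begin{proof}
Take any sequence $\xi_k\ne\bar\xi$ converging uniformly to $\bar\xi$. Perform one step of the algorithm from each $\xi_k$, and denote the resulting quantities by $u_k$, $\tau_k$, $M_k$ and $\xi_k^+$. By Lemma \ref{L4.2}, $0<\tau_k\to0$ and $\|\xi_k-\bar\xi\|_\infty\le C\tau_k^2$. We apply Theorem \ref{T3.4}(c) at the scale $\tau_k$ to the directions
\[
e_i+(\xi_k-\bar\xi)/\tau_k\to e_i\qquad\text{and}\qquad(\xi_k-\bar\xi)/\tau_k\to0,
\]
and subtract. This gives $M_k\dto\cM$. By Lemma \ref{L4.1}, $\xi_k^+$ is well defined for large $k$. Subtracting the system for $\bar\xi$, we get
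\begin{equation}\label{E4.3}
(\bA+M_k)(\xi_k^+-\bar\xi)=R_k:=M_k(\xi_k-\bar\xi)-\big(\nabla H(\xi_k,u_k)-\nabla\bar H\big).
\end{equation}
Theorem \ref{T3.4}(b) gives $[R_k]=O(\|\xi_k-\bar\xi\|_\infty)$. Therefore $\|\xi_k^+-\bar\xi\|_X=O(\|\xi_k-\bar\xi\|_\infty)$.

Suppose in addition that $t_k=\|\xi_k-\bar\xi\|_X\to0$. Every subsequence has a further one along which $(\xi_k-\bar\xi)/t_k$ converges uniformly to some $\zeta$. Along it, Theorem \ref{T3.4}(c) at the scale $t_k$ gives $R_k/t_k\dto\cM\zeta-\cM\zeta=0$. Since $K$ is compact, Lemma \ref{L4.1} yields $\|\xi_k^+-\bar\xi\|_X=o(t_k)$.

The sequence and the maximizers were arbitrary. Hence the step is well defined in a uniform neighborhood of $\bar\xi$, where $\|\xi^+-\bar\xi\|_X\le C\|\xi-\bar\xi\|_\infty$. Moreover, the supremum of $\|\xi^+-\bar\xi\|_X/\|\xi-\bar\xi\|_X$ over $0<\|\xi-\bar\xi\|_X\le t$ tends to zero with $t$. For small $\rho$, induction gives \eqref{E4.1}. Estimate \eqref{E4.2} follows from Theorem \ref{T3.4}(b), \eqref{E2.2} and \eqref{E2.3}.
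\end{proof}

Algorithm \ref{Alg2} removes the need for a good initial point. It works with $U$-valued controls only.

\begin{algorithm2e}[ht]
\caption{Globalized Newton method for (P).}\label{Alg2}
\DontPrintSemicolon
Choose any $w_0\in\cU$.\;
\For{$k\ge0$}{
If $\gamma(w_k)=0$, stop.\;
Run Algorithm \ref{Alg1} from $\xi_0=\xi_{w_k}$. Abandon the run as soon as a linear system is not uniquely solvable or one of the tests
\[r_j\le2^{-j},\qquad J(u_j)\le J(w_k)+r_j\]
fails. If the run stops without being abandoned, stop.\;
Find the largest $s_k\in\{1,\frac12,\frac14,\dots\}$ with $J(w_k^{(s_k)})\le J(w_k)-\frac12s_k\gamma(w_k)$.\;
Choose $w_{k+1}\in\cU$ with $J(w_{k+1})\le J(w_k^{(s_k)})$.\;
}
\end{algorithm2e}

\begin{theorem}\label{T4.4}
Suppose that Algorithm \ref{Alg2} does not stop at an extremal after finitely many steps. Let $\{\hat u_k\}$ be the sequence $\{w_k\}$ if all runs are abandoned, and the sequence of controls of the last run otherwise. Then $\gamma(\hat u_k)\to0$, $\limsup_kJ(\hat u_k)\le J(w_0)$, and $\{\xi_{\hat u_k}\}$ is relatively compact in $X$.

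Let $\bar\xi$ be an accumulation point whose maximizer $\bar u$ is unique a.e. Then $\bar u$ is an extremal and $\bar\xi=\xi_{\bar u}$. If $\bar u$ is regular and satisfies \eqref{SSC}, then only finitely many runs are abandoned, and the last run converges superlinearly to $\bar\xi$.
\end{theorem}
\begin{proof}
Lemma \ref{L3.1} gives $s_k\ge\min\{1,c\gamma(w_k)^2\}$ for some $c>0$. Since $J$ is bounded below, $\gamma(w_k)\to0$ if all runs are abandoned. The differences $H(\xi,w)-H(\xi,w')$ are uniformly Lipschitz in $\xi$ on bounded sets. Hence $\gamma(u_j)\le Cr_j\to0$ in an infinite run. The bound on $J$ follows from the tests, and the compactness from Theorem \ref{T2.3}.

Along a subsequence with $\xi_{\hat u_k}\to\bar\xi$, the same Lipschitz property gives $\int_\Omega[H(\bar\xi,\bar u)-H(\bar\xi,\hat u_k)]\dx\to0$. Thus $\hat u_k\to\bar u$ in measure and $\bar\xi=\xi_{\bar u}$.

Now let $\bar u$ be regular and satisfy \eqref{SSC}. Consider a run that starts sufficiently close to $\bar\xi$. By Theorem \ref{T3.5}(ii), $J(\bar u)\le J(w_k)$. Lemma \ref{L4.2} and Theorem \ref{T4.3} give
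\[
r_j\le C2^{-j}\|\xi_0-\bar\xi\|_\infty\le2^{-j},\qquad J(u_j)\le J(\bar u)+Cr_j^2\le J(w_k)+r_j .
\]
Such a run is never abandoned, so it is impossible that all runs are abandoned. In the last run $r_j\to0$. Hence some iterate satisfies $\|\xi_j-\bar\xi\|_\infty\le\rho$, and Theorem \ref{T4.3} applies from there.
\end{proof}

\section{Bilinear and discrete-valued controls}\label{S5}
We first give sufficient conditions for regularity.

\begin{definition}\label{D5.1}
A function $\theta\in C(\bar\Omega)$ has the \emph{level density} $\fm$ if $|\{\theta=0\}|=0$ and
\[
t^{-1}\chi_{\{0<\theta<t\}}\dto\fm,\qquad t^{-1}\chi_{\{-t<\theta<0\}}\dto\fm\qquad\text{as }t\downarrow0 .
\]
\end{definition}

For instance, let $\theta$ have a $C^1$ extension near its zero set $N$, with $\nabla\theta\ne0$ on $N$ and $\mathcal H^{d-1}(N\cap\Gamma)=0$. Then $\fm=|\nabla\theta|^{-1}\mathcal H^{d-1}|_N$. Indeed, taking $\theta$ as a local coordinate gives the convergence of the measures, and the trace inequality gives $\int_{\{|\theta|<t\}}|w|\dx\le Ct\|w\|_{W^{1,1}(\Omega)}$. The argument can be applied separately on finitely many Lipschitz subdomains. Hence kinks of $\theta$ along interfaces of the coefficients $a_{ij}$ are allowed.

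Let $D_\theta(x,s)=|\theta(x)+s|$ if $\theta(x)(\theta(x)+s)<0$, and $D_\theta(x,s)=0$ otherwise. This is the first order Taylor remainder of the positive part at $\theta(x)\ne0$, and it is convex in $s$. For $\pm s>0$ we have $D_\theta(\cdot,ts)=\int_0^{t|s|}\chi_{\{0<\mp\theta<\tau\}}\,\mathrm d\tau$. If $\theta$ has the level density $\fm$, then Lemma \ref{L3.3} with $n=1$ gives
\begin{equation}\label{E5.1}
t^{-2}D_\theta(\cdot,ts_t)\dto\tfrac12s^2\fm\qquad\text{whenever }s_t\to s\text{ in }C(\bar\Omega).
\end{equation}

Consider $f=a(x,y)+b(u)y$ and $\ell=L(x,y)+c(u)$ with $b,c\in C(U)$, and put
\[
G(s)=\max_{u\in U}\big(b(u)s-c(u)\big).
\]
Suppose that, outside a finite set $\{s_1,\dots,s_n\}$, the maximizer is unique and $G$ is of class $C^2$, with $G''$ bounded on bounded sets. Let $j_i\ge0$ be the jump of $G'$ at $s_i$. We write $\bar\sigma=\bar y\bar\varphi$ and $\bar n=(\bar\varphi,\bar y)$.

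\begin{theorem}\label{T5.2}
Let $\bar u$ be an extremal with $|\{\bar\sigma=s_i\}|=0$ for all $i$. Assume that $\bar\sigma-s_i$ has a level density $\fm_i$ whenever $j_i>0$. Then $\bar u$ is regular, and
\[
\mu=\Big(G''(\bar\sigma)\dx+\sum_{j_i>0}j_i\fm_i\Big)\bar n\bar n^\top .
\]
If $s_i=0$, it suffices instead that $\bar y$ and $\bar\varphi$ have level densities $\fm_y$ and $\fm_\varphi$. The corresponding term of $\mu$ is then $j_i\operatorname{diag}(|\bar\varphi|\fm_y,|\bar y|\fm_\varphi)$.
\end{theorem}
\begin{proof}
Let $(y,\varphi)=\bar\xi+t\zeta$ and $\sigma=y\varphi$. Then $(\sigma-\bar\sigma)/t\to\bar n\cdot\zeta$ uniformly, and
\[
\Delta(\cdot,t\zeta)=G(\sigma)-G(\bar\sigma)-G'(\bar\sigma)(\sigma-\bar\sigma).
\]
Write $G=G_0+\sum_ij_i(\cdot-s_i)_+$, so that $G_0'$ is locally Lipschitz. The contribution of $G_0$ to $t^{-2}\Delta$ is bounded and converges a.e.\ to $\frac12G''(\bar\sigma)(\bar n\cdot\zeta)^2$. The other contributions are $j_it^{-2}D_{\bar\sigma-s_i}(\cdot,\sigma-\bar\sigma)$, and \eqref{E5.1} applies to them.

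For the last assertion, put $D_1=D_{\bar y}(\cdot,t\zeta_1)$ and $D_2=D_{\bar\varphi}(\cdot,t\zeta_2)$. A product changes sign when exactly one factor does, so
\[
D_{\bar\sigma}(\cdot,\sigma-\bar\sigma)=|\varphi|D_1+|y|D_2-2D_1D_2\quad\text{a.e.}
\]
Since $D_2\le t|\zeta_2|$, the result follows from \eqref{E5.1} for $\bar y$ and $\bar\varphi$.
\end{proof}

\begin{remark}\label{R5.3}
1. For $(\mathrm P_\nu)$ with $\nu>0$ and $c_0=0$, there are no jumps and $\{s_i\}=\{\nu\alpha,\nu\beta\}$. The hypothesis of Theorem \ref{T5.2} is then exactly strict complementarity. With $v=\nu^{-1}\chi_{\{\alpha<\bar u<\beta\}}\bar n\cdot\zeta$, we have $\|\zeta\|_\mu^2=\nu\|v\|_{L^2}^2$ and $Q(\zeta)=J''(\bar u)v^2$; compare \cite[(3.2)]{CCM}. The direction $v$ is critical, so the second order condition of \cite{CCM} implies \eqref{SSC}.

2. The theorem applies to $(\mathrm P_0)$ and to finite sets $U\subset\R$. It also applies to the cost $\frac\nu2u^2+\lambda\chi_{\{u\ne0\}}$ with $\lambda>0$. For the latter, take $b(u)=u$ and $c(u)=\frac\nu2u^2+\lambda$ on $[\alpha,\beta]$, and adjoin an isolated point with $b=c=0$.

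3. If $C^1$ nodal sets of $\bar y$ and $\bar\varphi$ cross transversally in $\Omega$, then $|\{|\bar\sigma|<t\}|$ is at least of order $t|\log t|$. The usual bang-bang assumption $|\{|\bar\sigma|<t\}|\le Ct$ thus fails in a case covered by the last part of the theorem.

4. For $(\mathrm P_0)$ with $c_0=0$ and $\bar y>0$ in $\bar\Omega$, only $\mu_{22}$ is nonzero. Hence \eqref{SSC} holds automatically if $a$ is affine and $L$ is convex in $y$.
\end{remark}

The next result allows switching between arbitrary nonlinearities.

\begin{theorem}\label{T5.4}
Let $U$ be finite. Assume that the differences $F(x,y,u)-F(x,y,u')$, $F\in\{f,f_y,\ell,\ell_y\}$, are continuous on $\bar\Omega\times\R$. Let $\bar u$ be an extremal, and let $T\subset\bar\Omega$ be the set where $H(\bar\xi,\cdot)$ has at least three maximizers. If for all $u\ne u'$ the function $H(\bar\xi,u)-H(\bar\xi,u')$ has a level density that gives no mass to $T$, then $\bar u$ is regular.
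\end{theorem}
\begin{proof}
Ties occur only on a null set. For a pair $\pi=(u,u')$, let
\[
\theta_\pi(\zeta)=H(\bar\xi+\zeta,u)-H(\bar\xi+\zeta,u'),\qquad\Delta^\pi(\cdot,\zeta)=D_{\theta_\pi(0)}\big(\cdot,\theta_\pi(\zeta)-\theta_\pi(0)\big).
\]
By \eqref{E5.1}, $t^{-2}\Delta^\pi(\cdot,t\zeta)\dto\frac12(\nabla\theta_\pi(0)\cdot\zeta)^2\fm_\pi$. Since $0\le\Delta\le\sum_\pi\Delta^\pi$, the quantities $[t^{-2}\Delta(\cdot,t\zeta)]$ are bounded, and no weak$^*$ limit gives mass to the closed set $T$. Each point outside $T$ has a neighborhood in which, for small $t$, $\Delta(\cdot,t\zeta)$ vanishes or equals one fixed $\Delta^\pi(\cdot,t\zeta)$. The limit is therefore unique and quadratic in $\zeta$.
\end{proof}

We finally study $(\mathrm P_\nu)$ as $\nu\to0$. For $\xi=(y,\varphi)$, put $\theta(\xi)=y\varphi-c_0$ and $n(\xi)=(\varphi,y)$. For $\tau>0$ let
\[
\psi_\tau(s)=\proj_{[\alpha,\beta]}(s/\tau),\qquad\psi_\tau'=\tau^{-1}\chi_{(\tau\alpha,\tau\beta)} .
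\]
The maximizer for $\xi$ is $\psi_\nu(\theta(\xi))$. For $\nu=0$, this symbol denotes any maximizer. In Algorithm \ref{Alg1} we now use
\begin{equation}\label{E5.2}
\tau_j=\max\{\nu,\sqrt{r_j}\},\qquad M_j=D^2H(\xi_j,u_j)+\psi'_{\tau_j}(\theta(\xi_j))\,n(\xi_j)n(\xi_j)^\top .
\end{equation}
When $\tau_j=\nu$, this is the semismooth Newton step for the optimality system in the variables $(y,\varphi)$. Otherwise the Tikhonov parameter is enlarged in the matrix, but not in the residual.

\begin{theorem}\label{T5.5}
Let $\bar u$ be an extremal of $(\mathrm P_0)$ such that $\bar\theta=\theta(\bar\xi)$ has a level density and \eqref{SSC} holds. There exist $\nu_0,\rho,C>0$ and a function $\omega$ as in Theorem \ref{T4.3} with the following properties. For every $\nu\in[0,\nu_0]$, problem $(\mathrm P_\nu)$ has a local minimizer $\bar u_\nu$ whose pair $\bar\xi_\nu=\xi_{\bar u_\nu}$ satisfies $\|\bar\xi_\nu-\bar\xi\|_Y\le C\nu$. If $\|\xi_0-\bar\xi\|_\infty\le\rho$, then Algorithm \ref{Alg1} with \eqref{E5.2} is well defined, can stop only at $\bar\xi_\nu$, and satisfies $\|\xi_1-\bar\xi_\nu\|_X\le C\|\xi_0-\bar\xi_\nu\|_\infty$ and
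\[
\|\xi_{j+1}-\bar\xi_\nu\|_X\le\omega\big(\nu+\|\xi_j-\bar\xi_\nu\|_X\big)\,\|\xi_j-\bar\xi_\nu\|_X\qquad(j\ge1).
\]
For each $\nu\in[0,\nu_0]$, the convergence is superlinear.
\end{theorem}
\begin{proof}
Let $\hat\fm$ be $\beta-\alpha$ times the level density of $\bar\theta$. By Theorem \ref{T5.2}, $\bar u$ is regular and $\mu=\hat\fm\,\bar n\bar n^\top$. In Theorem \ref{T2.3} we now have $v=(u-w)n(\xi_w)$.

\emph{Step 1. The scalar control laws.} Since $[\chi_{\{|\bar\theta|\le t\}}]\le Ct$ for all $t\ge0$,
\begin{equation}\label{E5.3}
[\psi_\nu(\theta)-\bar u]\le C(\nu+\|\theta-\bar\theta\|_\infty),\qquad[\psi'_\tau(\theta)]\le C(1+\|\theta-\bar\theta\|_\infty/\tau).
\end{equation}
Let $t_k\downarrow0$ and $(\theta_k-\bar\theta)/t_k\to s$ in $C(\bar\Omega)$. Then
\[
(\beta-\alpha)\,t_k^{-1}\big(\chi_{\{\theta_k>0\}}-\chi_{\{\bar\theta>0\}}\big)\dto s\hat\fm,
\]
and the same holds with $\{\theta_k\ge0\}$. To see this, take a fine partition of unity, enclose $(\theta_k-\bar\theta)/t_k$ between two close constants on each support, and use monotonicity and Definition \ref{D5.1}. For $\nu,\tau>0$ we have
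\[
\psi_\nu(\theta)=\alpha+\int_\alpha^\beta\chi_{\{\theta>\nu w\}}\,\mathrm dw,\qquad\tau\psi'_\tau(\theta)=\chi_{\{\theta>\tau\alpha\}}-\chi_{\{\theta\ge\tau\beta\}} .
\]
Consequently, if $\nu_k/t_k\to\lambda\in[0,\infty)$, then
\begin{equation}\label{E5.4}
\frac{\psi_{\nu_k}(\theta_k)-\bar u}{t_k}\dto\Big(s-\lambda\frac{\alpha+\beta}2\Big)\hat\fm,\qquad\psi'_{t_k}(\theta_k)\dto\hat\fm .
\end{equation}

\emph{Step 2. The minimizers $\bar u_\nu$.} Take $\delta$ from Theorem \ref{T3.5}(ii). The states are bounded in $C^{0,2\kappa}(\bar\Omega)\cap H^1(\Omega)$ and the equation is affine in $u$. Hence weak convergence of controls in $L^2(\Omega)$ implies uniform convergence of the states. The cost of $(\mathrm P_\nu)$ therefore has a minimizer $\bar u_\nu$ on $\{u:\|y_u-\bar y\|_\infty\le\delta\}$. Comparison with $\bar u$ gives $E(\bar u_\nu)\le C\nu$. Thus $\bar u_\nu\to\bar u$ in measure, and for small $\nu$ the control $\bar u_\nu$ is a local minimizer and an extremal.

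By \eqref{E2.2} and \eqref{E5.3}, $\|\bar\xi_\nu-\bar\xi\|_Y\le C(\nu+\|\bar\xi_\nu-\bar\xi\|_\infty)$. Suppose that $\nu_k\to0$ and $\nu_k=o(t_k)$, where $t_k=\|\bar\xi_{\nu_k}-\bar\xi\|_\infty$. Then a subsequence of $(\bar\xi_{\nu_k}-\bar\xi)/t_k$ converges uniformly to some $\zeta\ne0$. By \eqref{E2.2} and \eqref{E5.4} with $\lambda=0$, it solves $\bA\zeta+\cM\zeta=0$. This contradicts Corollary \ref{C3.6}, so $\|\bar\xi_\nu-\bar\xi\|_Y\le C\nu$.

\emph{Step 3. Differentiability at $\bar\xi_\nu$, uniformly as $\nu\to0$.} Let $\nu_k\to0$, $t_k\downarrow0$ and $\xi_k=\bar\xi_{\nu_k}+t_k\zeta_k$, with $\zeta_k$ bounded in $C(\bar\Omega)^2$. Put $\theta_k=\theta(\xi_k)$, $\bar\theta_k=\theta(\bar\xi_{\nu_k})$ and $u_k=\psi_{\nu_k}(\theta_k)$. We claim that
\begin{equation}\label{E5.5}
[u_k-\bar u_{\nu_k}]=O(t_k),\qquad\frac{u_k-\bar u_{\nu_k}}{t_k}\dto(\bar n\cdot\zeta)\hat\fm\quad\text{if }\zeta_k\to\zeta\text{ uniformly}.
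\end{equation}
After passing to subsequences, there are two cases.

If $\nu_k/t_k\to\lambda<\infty$, then by Step 2 we may assume that $(\bar\theta_k-\bar\theta)/t_k$ converges uniformly. We apply the first parts of \eqref{E5.3} and \eqref{E5.4} to $\theta_k$ and to $\bar\theta_k$, and subtract.

If $t_k/\nu_k\to0$, we may assume that $(\bar\theta_k-\bar\theta)/\nu_k$ converges uniformly. We write
\[
u_k-\bar u_{\nu_k}=(\theta_k-\bar\theta_k)\int_0^1\psi'_{\nu_k}\big(\bar\theta_k+s(\theta_k-\bar\theta_k)\big)\ds
\]
and apply the second parts of \eqref{E5.3} and \eqref{E5.4} at the scale $\nu_k$. This proves \eqref{E5.5}.

\emph{Step 4. Convergence.} By \eqref{E5.5}, the assertions of Theorem \ref{T3.4}(b) and (c) on $v_u$ and $\nabla H$ hold with the moving base point $(\bar\xi_{\nu_k},\bar u_{\nu_k})$ and with the same limits. The proof of Lemma \ref{L4.2} uses only these assertions, \eqref{E2.2} and Corollary \ref{C3.6}. Hence $\|\xi-\xi_u\|_\infty$ and $\|\xi-\bar\xi_\nu\|_\infty$ are comparable, uniformly for small $\nu$ and $\|\xi-\bar\xi\|_\infty$.

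Let $\nu_k\to0$, and let $\xi_k\ne\bar\xi_{\nu_k}$ converge uniformly to $\bar\xi$. The parameter in \eqref{E5.2} satisfies $\nu_k\le\tau_k\to0$ and $\|\xi_k-\bar\xi_{\nu_k}\|_\infty\le C\tau_k^2$. With Step 2, this shows that $(\theta(\xi_k)-\bar\theta)/\tau_k$ is relatively compact in $C(\bar\Omega)$. Then \eqref{E5.4} gives $M_k\dto\cM$. The remainder of the proof of Theorem \ref{T4.3} applies with base point $\bar\xi_{\nu_k}$. It yields the two uniform estimates, and the bound of Lemma \ref{L4.1} for all matrices $M_j$.

For $\nu=0$, superlinear convergence follows. For fixed $\nu>0$, eventually $\tau_j=\nu$. Since $\psi_\nu$ is piecewise affine, at each $x$ we have
\[
u_j-\bar u_\nu=\psi'_\nu(\theta(\xi_j))\big(\theta(\xi_j)-\theta(\bar\xi_\nu)\big)
\]
for all large $j$. Hence the remainder $R_j$ in \eqref{E4.3}, taken at $\bar\xi_\nu$ and divided by $\|\xi_j-\bar\xi_\nu\|_\infty$, is bounded in $L^\infty$ and tends to zero a.e. Thus $\|\xi_{j+1}-\bar\xi_\nu\|_X\le C\|KR_j\|_X=o(\|\xi_j-\bar\xi_\nu\|_\infty)$.
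\end{proof}

\section{An example}\label{S6}
We show that the convergence in \eqref{E3.1} cannot be replaced by boundedness, even at a global minimizer with quadratic growth. Let $\Omega=(0,1)^d$, $a_{ij}=D\delta_{ij}$ with $D>0$, $g=0$, $U=[0,1]$, and
\[
f=y-u,\qquad\ell=c(x)u-\tfrac23y^2,\qquad c(x)=4^{-k}\ \text{ if }4^{-k-1}<x_1\le4^{-k},\ k\ge0 .
\]
With $S=(A+1)^{-1}$, we have $y_u=Su$ and $\varphi_u=-\frac43S^2u$. A maximizer equals $1$ where $-\varphi>c$ and $0$ where $-\varphi<c$. Since $d\le3$, the cosine expansion shows that the kernel of $S^2$ tends uniformly to $1$ as $D\to\infty$. Fix $D$ such that this kernel takes values in $[0.9,1.1]$.

Let $s=\int_\Omega u\dx$. As $c$ is nondecreasing in $x_1$, we have $\int_\Omega cu\dx\ge\int_0^sc\,\mathrm dx_1$. The right hand side is the piecewise affine interpolant of $\frac45s^2$ at the points $4^{-k}$, so it is at least $\frac45s^2$. Moreover, $\|y_u\|_{L^2}^2\le1.1s^2$. Therefore
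\[
J(u)\ge\tfrac1{15}s^2\ge J(0)+\tfrac1{17}\|y_u\|_{L^2}^2\qquad\forall u\in\cU .
\]
Thus $\bar u=0$ is the global minimizer and has quadratic growth. It is the only maximizer for $\bar\xi=0$. Furthermore, $\Delta(x,\zeta)=(-\zeta_2-c(x))_+$ and $c(x)\ge x_1$, so $[t^{-2}\Delta(\cdot,t\zeta)]$ remains bounded as $t\downarrow0$.

Now let $w_k=\chi_{\{x_1<4^{-k}\}}$ for $k\ge1$. Then $1.2\cdot4^{-k}\le-\varphi_{w_k}\le1.5\cdot4^{-k}$. On the other hand, $c\le4^{-k}$ where $w_k=1$, and $c\ge4\cdot4^{-k}$ a.e.\ elsewhere. Hence $w_k$ is a regular extremal with $\mu=0$ and $Z=\{0\}$. By Theorem \ref{T3.5}, it is a strict local minimizer. Since $w_k\to\bar u$ in measure, no method that stops at extremals can converge to $\bar u$ from a whole neighborhood.

Some hypothesis beyond quadratic growth is therefore needed once the Tikhonov term is absent. We do not claim that Definition \ref{D3.2} is the weakest one. Our theorems do not cover singular arcs, nor limits in \eqref{E3.1} that exist but are not quadratic in $\zeta$.

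\end{document}
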